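# Six is the threshold for Hindman's theorem on sums of fixed length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hindman's theorem for sums of exactly $n$ elements ($\mathsf{HT}^{=n}$) says that every finite coloring of the integers is constant on the sums of $n$ distinct elements of some infinite set. When the solution must satisfy the apartness condition, it is known to be equivalent to $\mathsf{ACA}_0$ for every $n\ge3$. We settle what happens without that condition: over $\mathsf{RCA}_0$, the principle $\mathsf{HT}^{=n}$ is equivalent to $\mathsf{ACA}_0$ if and only if $n\ge 6$. For $n=3,4,5$ it implies neither weak König's lemma nor Ramsey's theorem for pairs. The non-implications use a variant of bushy tree forcing in which bigness means multiple recurrence. The implication uses a coloring that detects a failure of doubling and tripling to commute.

## 1. Introduction

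Reverse mathematics measures a theorem by the axioms needed to prove it over the base theory $\mathsf{RCA}_0$. For statements of Ramsey theory, the answer often depends on the number of elements colored at once. Ramsey's theorem for triples is equivalent to arithmetic comprehension ($\mathsf{ACA}_0$), whereas Seetapun [18] proved that Ramsey's theorem for pairs is strictly weaker. In this paper we locate the corresponding threshold for colorings that depend only on the sum of a tuple.

### 1.1. Hindman's theorem for sums of fixed length

Hindman's theorem gives, for every finite coloring of $\mathbb N$, an infinite set all of whose non-empty finite sums have one color. Blass, Hirst and Simpson [2] proved that it implies $\mathsf{ACA}_0$. Dzhafarov, Jockusch, Solomon and Westrick [6] introduced the following restriction.

**Definition 1.1 (Exact sums).** A set $H$ is *$n$-sum homogeneous* for $c:\mathbb N\to k$ if all sums of $n$ distinct elements of $H$ have the same color. $\mathsf{HT}^{=n}_k$ is the statement "every $c:\mathbb N\to k$ has an infinite $n$-sum homogeneous set", and $\mathsf{HT}^{=n}$ is $(\forall k)\mathsf{HT}^{=n}_k$.

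The principle follows from Ramsey's theorem for $n$-tuples. It is therefore provable in $\mathsf{ACA}_0$, and it does not imply $\mathsf{ACA}_0$ when $n\le2$.

Carlucci, Kołodziejczyk, Lepore and Zdanowski [3] proved that for $n\ge 3$ it is equivalent to $\mathsf{ACA}_0$ if the solution is required to be *apart*, meaning that the non-zero binary digits of each element lie above those of the previous ones. They left open its strength without apartness. Csima et al. [5] proved that $\mathsf{HT}^{=2}_2$ implies the rainbow Ramsey theorem for pairs, by making its solutions compute functions d.n.c. relative to $\emptyset'$. This lower bound passes to every even $n$ by [3]. To our knowledge, there was no $n\geq 3$ for which it was known whether $\mathsf{HT}^{=n}$ implies $\mathsf{ACA}_0$.

### 1.2. The threshold

**Theorem 1.2.** *Let $n\ge 3$ be standard.*

1. *If $n\le5$, then $\mathsf{RCA}_0+\mathsf{HT}^{=n}$ has an $\omega$-model in which $\mathsf{ACA}_0$, $\mathsf{WKL}_0$ and $\mathsf{RT}^2_2$ all fail.*
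2. *If $n\ge 6$, then $\mathsf{RCA}_0\vdash \mathsf{HT}^{=n}\leftrightarrow\mathsf{ACA}_0$.*

The first part resembles an argument of Patey [16, Section 6.1], who built rainbows by bushy tree forcing (see [13] for this technique). His conditions carry a small, non-computable set of bad extensions. The question whether a c.e. set of extensions is big is $\Sigma^0_1$ and does not mention the bad set. A big set contains a good extension, and a small set can be added to the bad ones. Our forcing shares this scheme, with multiple recurrence in place of bushiness.

To control the bad extensions we use the measure built by Kra, Moreira, Richter and Robertson [14] for the density finite sums theorem, taken over the infinite-step pronilfactor as in [9]. Lemma 2.7(a) is a version of their progressiveness property with a repeated summand. For patterns with repetitions, see also Hernández [8].

The second part uses a device that also appears in [16]: a very large element of the solution serves as a stage, at which a finite set of smaller elements is prevented from being homogeneous. As in [2], the color is a sum of local contributions. These are defined from nested tilings, built in the manner of Conley, Jackson, Marks, Seward and Tucker-Drob [4].

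### 1.3. Notation

For finite sets, $F<E$ means that every element of $F$ is below every element of $E$. We write $\operatorname{avg}_u$ for $\lim_N\frac1N\sum_{u=1}^N$. A sequence is *null* if the averages of its absolute value over intervals tend to $0$ as their lengths tend to infinity.

A *system* is a standard probability space with an invertible measure-preserving transformation, usually written $T$.

## 2. Sums of three, four and five elements

Throughout this section, fix $n\in\{3,4,5\}$, a set $A$ and an $A$-computable coloring $c:\mathbb N\to k$.

**Theorem 2.1.** *Let $C\not\le_TA$, and let $B_0,B_1,\dots$ be hyperimmune relative to $A$. There is an infinite $n$-sum homogeneous set $G$ such that $C\not\le_TG\oplus A$ and every $B_j$ is hyperimmune relative to $G\oplus A$. If $A$ is not of PA degree, we may also require that $G\oplus A$ is not.*

### 2.1. Big families and small families

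For a finite $D\subseteq\mathbb Z$ and $L\ge1$, let
$$P_L(D)=\{m(h_1+\dots+h_b):1\le m\le L,\ 0\le b\le4,\ h_1,\dots,h_b\in D\},$$
where repetitions are allowed.

**Definition 2.2 (Big family, small family).** A family $\mathcal D$ of finite subsets of $\mathbb Z$ is *$(\eta,L)$-big* if there is an $N$ such that every subset of $[0,N)$ of size at least $\eta N$ contains a translate of $P_L(D)$ for some $D\in\mathcal D$. Otherwise it is *$(\eta,L)$-small*.

A big family has a finite big subfamily. For rational $\eta$, bigness of an $A$-c.e. family is a $\Sigma^{0,A}_1$ property, and such a subfamily can be found $A$-effectively.

**Lemma 2.3.**

1. *If $\mathcal D$ is $(\eta,L)$-big and $V$ has measure at least $\eta$ in some system, then $\bigcap_{p\in P_L(D)}T^{-p}V$ has positive measure for some $D\in\mathcal D$.*
2. *If $\mathcal D$ is $(\eta,L)$-small, then some ergodic system has a set $V$ of measure at least $\eta$ for which all these intersections have measure zero.*
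3. *A union of two $(\eta,L)$-small families is $(\eta^2,L)$-small.*

*Proof.* (1) A positive measure of points visit $V$ at least $\eta N$ times during $[0,N)$. There are only countably many choices of $D$ and of a translate.

(2) Choose a counterexample for each $N$, and take a weak limit of the corresponding empirical measures on $2^{\mathbb Z}$. The cylinder $V=\{x:x(0)=1\}$ has the required properties, and it keeps them in some ergodic component.

(3) Apply (1) to the product of the two systems given by (2). ∎

### 2.2. Pronilfactors

A *pronilsystem* is a topological inverse limit of nilsystems, with no bound on their steps. A *nilsequence* is a sequence $g(T^tz)$, where $g$ is continuous on a pronilsystem. We use the following standard facts, for which [12] is a general reference.

- **(N1)** Pronilsystems are distal, and their orbit closures are minimal and uniquely ergodic. Consider a finite product of nilsequences composed with integer affine forms on $\mathbb Z^d$. Its averages over boxes converge as all side lengths tend to infinity, uniformly in the position of the box [15].
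- **(N2)** Every ergodic system $X$ has a maximal pronilfactor $\pi:X\to Z(X)$, which we take to be minimal. A bounded function is orthogonal to $Z(X)$ if and only if all its Host–Kra seminorms vanish. We then call it *uniform*. A factor map $X\to X'$ lifts uniform functions to uniform functions and induces a continuous factor map $Z(X)\to Z(X')$. The operation $Z$ commutes with inverse limits.
- **(N3)** If $f$ is uniform on $(X,\mu,T)$ and $r\geq1$, its seminorms also vanish in $(X,\mu',T^r)$, for every $T^r$-invariant $\mu'$ bounded by a multiple of $\mu$. The ergodic components of $T^2$ lie over the $T^2$-orbit closures in $Z(X)$, and these are their maximal pronilfactors.
- **(N4)** In any system, let $F_0,\dots,F_r$ be bounded and let $p_1,\dots,p_r$ be distinct positive integers. If all seminorms of some $F_j$ with $j\ge1$ vanish, then $t\mapsto\int F_0\prod_{j\ge1}F_j\circ T^{p_jt}$ is null [1, 12].
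- **(N5)** In every joining of an ergodic system with a pronilsystem, uniform functions are orthogonal to all functions on the pronilsystem. This follows from the Wiener–Wintner theorem for nilsequences [11, 7].

**Lemma 2.4.** *For all $\theta>0$ and $r\ge1$ there is a $\kappa(\theta,r)>0$ with the following property. If $w$ is a nilsequence with values in $[0,1]$, then in every sufficiently long interval $\Phi$, fewer than $\theta|\Phi|$ elements $t$ satisfy*
$$w(t)\ge\theta\quad\text{and}\quad\operatorname{avg}_d\prod_{q=1}^rw(t+qd)<\kappa(\theta,r).$$

*Proof.* Let $H(t,d)=\prod_{q=1}^rw(t+qd)$. Let $G_D(t)$ be its average over $1\le d\le D$, and let $G=\lim_DG_D$.

Apply (N1) to $H(t,d)H(t,d')$. The average of $G_DG_{D'}$ over $\Phi$ has a limit as $D,D',|\Phi|\to\infty$, so the average of $(G_D-G_{D'})^2$ tends to $0$. Letting $D'\to\infty$ first, we see that the average of $|G_{|\Phi|}-G|$ over $\Phi$ tends to $0$.

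Suppose the exceptional set $S$ has at least $\theta|\Phi|$ elements. By Szemerédi's theorem and Varnavides' averaging argument, it contains at least $\kappa_0|\Phi|^2$ increasing progressions of length $r+1$, where $\kappa_0>0$ depends only on $\theta$ and $r$. Then $1_SG_{|\Phi|}$ has average at least $\kappa_0\theta^r$. For $\kappa(\theta,r)=\kappa_0\theta^r/2$, this is impossible when $\Phi$ is long. ∎

A *pointed system* is an ergodic system $X$ with a base point in $Z(X)$. Factor maps between pointed systems must preserve base points.

**Lemma 2.5 (Doubling).** *Every pointed system has a pointed extension $(Y,\mu_Y)$ with a measurable map $\delta:Y\to Y$ such that $\delta T=T^2\delta$ and $\delta_*\mu_Y\le2\mu_Y$, and such that $\delta$ induces a continuous map of $Z(Y)$ fixing the base point.*

*Proof.* We first show that any two pointed factor maps $\varphi_1:X_1\to X_0$ and $\varphi_2:X_2\to X_0$ can be completed to a commutative square.

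Draw $(z_1,z_2)$ from the invariant measure on the orbit closure $W\subseteq Z(X_1)\times Z(X_2)$ of the pair of base points. The two coordinates have the same image in $Z(X_0)$. Draw $x_0\in X_0$ conditionally on this image. Since uniform functions lift to uniform functions, $(x_0,z_j)$ has the law of $(\varphi_j(x),\pi(x))$ for $x\in X_j$. So we can draw $x_1$ and $x_2$ independently, conditionally on $\varphi_j(x_j)=x_0$ and $\pi(x_j)=z_j$.

This defines a joining. Almost every ergodic component of it projects onto $X_1$, $X_2$ and $W$, and satisfies $\varphi_1(x_1)=\varphi_2(x_2)$. The pronilfactor of such a component maps continuously onto $W$, so it contains a suitable base point.

For a pointed $X$, let $X^{(2)}$ be the ergodic component of $(X,T^2)$ lying over the $T^2$-orbit closure of the base point. A pointed factor map $X\to X'$ restricts to a pointed factor map $X^{(2)}\to X'^{(2)}$.

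Let $Y_0$ be the given system. Complete a square over the trivial system to get $p_1:Y_1\to Y_0$ and $\delta_1:Y_1\to Y_0^{(2)}$. Inductively, complete the square formed by $\delta_j:Y_j\to Y_{j-1}^{(2)}$ and $p_j:Y_j^{(2)}\to Y_{j-1}^{(2)}$. This gives $p_{j+1}:Y_{j+1}\to Y_j$ and $\delta_{j+1}:Y_{j+1}\to Y_j^{(2)}$ with $\delta_jp_{j+1}=p_j\delta_{j+1}$.

Let $Y$ be the inverse limit along the $p_j$, and put $\delta((y_j)_j)=(\delta_{j+1}y_{j+1})_j$. Each required property holds on every $Y_j$ and passes to the limit. ∎

We now attach a pointed system to $c$. Extend $c$ to a point of the shift space $X=k^{\mathbb Z}$, and fix an ergodic measure $\mu$ on the set of limit points of its forward orbit. Choose such a limit point $x$ with $(x,\pi x)$ generic for the graph joining of $X$ and $Z(X)$. Write $x=\lim_{t\to\mathfrak q}T^tc$ for an ultrafilter $\mathfrak q$ on $\mathbb N$.

By distality, $\lim_{t\to\mathfrak q}T^t$ is a bijection of $Z(X)$, so it maps some $z_0$ to $\pi x$. Hence $(c,z_0)$ is generic for the graph joining along some intervals $\Phi_N\subseteq\mathbb N$ whose lengths tend to infinity (compare [11]). Fix $Y$ and $\delta$ as in Lemma 2.5 for $(X,z_0)$. We write $z_0$ for the base point of $Y$ as well.

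### 2.3. Constraints

**Definition 2.6 (Constraint).** A *constraint* $\mathcal U$ consists of a main block and finitely many side blocks.

- The *main block* has system $Y$, step bound $1$, and indices $1,\dots,5$.
- A *side block* has an arbitrary ergodic system, a step bound $L\ge1$, and indices $0,\dots,4L$.

Each index $l$ carries a measurable subset $U_l$ of the system of its block.

No effectiveness is required of a constraint. We suppress the block from the notation, and pairs $l\le l'$ always lie in one block.

Let $z$ denote a choice of one point in the pronilfactor of each block: $z_0$ for the main block, and independent random points, with the invariant measures as laws, for the side blocks. Define a measure $\nu$ on tuples $(\zeta_l)_l$ by
$$\int\prod_lg_l(\zeta_l)\,d\nu=\int\operatorname{avg}_u\prod_lg_l(T^{lu}z)\,dz\qquad(g_l\text{ continuous}).$$

Lift $\nu$ to a measure $\sigma$ on tuples $(x_l)_l$ as follows. Draw the $x_l$ independently, conditionally on $\pi x_l=\zeta_l$, except that in the main block put $x_2=\delta x_1$ and $x_4=\delta x_2$. Since $\delta T^uz_0=T^{2u}z_0$, we have $\pi x_l=\zeta_l$ for these two indices too. Every marginal of $\nu$ or $\sigma$ is at most five times the invariant measure of its system. We write $\sigma(\mathcal U)$ for $\sigma(\prod_lU_l)$.

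Give each block an integer $M$, equal to $0$ for the main block. The map $R$ that acts on each coordinate $l$ as $T^{l+M}$ preserves $\sigma$. By taking the $M$ of the side blocks successively large, we arrange that the ratios
$$\frac{l'-l}{l+M}\qquad(l<l')\tag{2.1}$$
are pairwise distinct, with one exception: the pairs $(1,2)$ and $(2,4)$ of the main block. Let $Q$ be a common multiple of all the $l+M$ and all non-zero indices.

For a finite $E\subseteq\mathbb N$ and $t\in\mathbb N$, define constraints $\mathcal U^E$ and $\mathcal U[t]$, on the same blocks, by
$$U_l^E=\bigcap T^{-m(y_1+\dots+y_b)}U_{l+mb},\qquad U_l[t]=\bigcap_{l'\ge l}T^{-(l'-l)t}U_{l'}.$$
The first intersection ranges over $m\geq1$ up to the step bound, $0\le b\le4$ such that $l+mb$ is an index, and $y_1,\dots,y_b\in E$. Index by index, we have $(\mathcal U^E)^{E'}\subseteq\mathcal U^{E\cup E'}$ and $\mathcal U[t]\subseteq\mathcal U^{\{t\}}$.

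In part (b) of the next lemma, it is essential that $\theta$ does not depend on $\eta$.

**Lemma 2.7.** *Suppose $\sigma(\mathcal U)>0$.*

*(a) Let $O\subseteq X$ be a clopen set whose preimage in $Y$ contains the set $U_1$ of the main block. There are arbitrarily large $t$ with $T^tc\in O$ and $\sigma(\mathcal U[t])>0$.*

*(b) There is a $\theta>0$ such that for all $\eta>0$ and $L$, some $t$ has both of the following properties. First, $\sigma(\mathcal U[t])\ge\theta$. Second, for every set $V$ of measure at least $\eta$ in an ergodic system, adding the side block $(T^{lt}V)_{0\le l\le4L}$ to $\mathcal U$ gives a constraint of positive measure.*

*Proof.* In the main block, replace $U_2$ by $U_2\cap\delta^{-1}U_4$, and then $U_1$ by $U_1\cap\delta^{-1}U_2$. This does not change $\sigma(\mathcal U)$, and it suffices to treat the smaller constraint.

Let $f_l$ be the conditional expectation of $1_{U_l}$ on the pronilfactor. Since $f_l\circ\pi>0$ almost everywhere on $U_l$, we have $a=\int\prod_lf_l\,d\nu>0$. For a small $\varepsilon>0$, choose continuous functions $g_l$ with values in $[0,1]$ and $\|f_l-g_l\|_1<\varepsilon$. Put
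$$w_z(u)=\prod_lg_l(T^{lu}z),\qquad B_z(t)=\operatorname{avg}_u\prod_{l\le l'}g_{l'}(T^{lu+(l'-l)t}z),\qquad B(t)=\int B_z(t)\,dz.$$
Constants in $O(\varepsilon)$ will depend only on the index sets of $\mathcal U$.

**Claim 1.** *There is a null sequence $e$ with $\sigma(\mathcal U[t])\ge B(t)-O(\varepsilon)-e(t)$.*

We have
$$\sigma(\mathcal U[t])=\int\prod_{l\le l'}1_{U_{l'}}(T^{(l'-l)t}x_l)\,d\sigma.$$
By our normalization, the factors $(2,2)$ and $(4,4)$ of the main block are implied by $(1,1)$, and the factor $(2,4)$ is implied by $(1,2)$. Delete these three. The remaining ratios (2.1) are distinct.

Apply (N3) and (N4) to $R$, on each residue class of $t$ modulo $Q$. They allow us to replace $1_{U_{l'}}$ by $f_{l'}\circ\pi$ in every factor with $l<l'$, at the cost of a null sequence. By conditional independence, we can then do the same in the remaining factors with $l=l'$.

Restoring the three deleted factors, now with the functions $f_{l'}$, can only decrease the integral. Replacing each $f_{l'}$ by $g_{l'}$ costs $O(\varepsilon)$ and gives $B(t)$. This proves the claim.

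Let $\mathbb P_N$ and $\mathbb E_N$ refer to a random $z$ and an independent, uniformly chosen $t\in\Phi_N$.

**Claim 2.** *There is a $\theta>0$, independent of $\varepsilon$ when $\varepsilon$ is small, such that for large $N$,*
$$\mathbb E_N[w_z(t)B_z(t)]\ge4\theta\qquad\text{and}\qquad\mathbb P_N\big(w_z(t)\ge\theta,\ B(t)\ge2\theta\big)\ge\theta.$$

Restrict the average defining $B_z(t)$ to $u=t+Qd$. Then $lu+(l'-l)t=l'(t+qd)$ for an integer $q\in[0,Q]$, so the corresponding factor is at least $w_z(t+qd)$. Hence, for some $K$ depending only on the index sets,
$$w_z(t)B_z(t)\ge Q^{-1}\operatorname{avg}_d\prod_{q=0}^Qw_z(t+qd)^K.$$

For large $N$ we have $\mathbb E_Nw_z^K\ge(a/2)^K=:4\theta_0$, so $\mathbb P_N(w_z^K\ge\theta_0)\ge3\theta_0$. Apply Lemma 2.4 to each $w_z^K$, and Fatou's lemma in $z$. For large $N$, the right side above is at least $\theta_0\kappa(\theta_0,Q)/Q$ with probability at least $\theta_0$. This gives the first inequality.

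The events $w_z(t)<\theta$ and $B(t)<2\theta$ contribute at most $\theta$ and $2\theta$ to the expectation. This gives the second inequality and proves the claim.

*Proof of (a).* Let $g$ be continuous on $Z(X)$ and within $\varepsilon$ of $\mathbb E(1_O\mid Z(X))$ in $L^1$. For each $[0,1]$-valued nilsequence $\psi$, apply (N5) to the limit joinings along $\Phi_N$. We get
$$\limsup_N\big|\mathbb E_N[(1_O(T^tc)-g(T^tz_0))\psi(t)]\big|\le\varepsilon.$$
The sequence $B$ is a $\nu$-integral of such nilsequences, so the same bound holds with $B$ in place of $\psi$.

By (N2), $\mathbb E(1_O\mid Z(X))\ge f_1$ on $Z(Y)$. So $(g_1-g)^+(T^tz_0)$ has limiting average at most $2\varepsilon$. Since $g_1(T^tz_0)\ge w_z(t)$, the two claims give
$$\liminf_N\mathbb E_N\big[1_O(T^tc)\,\sigma(\mathcal U[t])\big]\ge4\theta-O(\varepsilon).$$
This is positive for small $\varepsilon$.

*Proof of (b).* For a function $f$ with values in $[0,1]$ on a system, put $\gamma_f(h)=\int\prod_{l=0}^{4L}f\circ T^{lh}$. There are $r$ and $\kappa'>0$, depending only on $\eta$ and $L$, such that whenever $\int f\ge\eta$,
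$$\text{for every $d$ there is a $q\in[1,r]$ with }\gamma_f(qd)\ge\kappa'.\tag{2.2}$$
This follows by applying Szemerédi's theorem to the visits of $T^d$-orbit segments to $\{f\ge\eta/2\}$, and then the pigeonhole principle.

Let $\kappa=\kappa(\theta/3,r)$ and $G_z(t)=\operatorname{avg}_d\prod_{q=1}^rw_z(t+qd)$. By Claim 2 and Lemma 2.4, for large $N$ we have $B(t)\ge2\theta$ and $G_z(t)\ge\kappa$ with probability at least $\theta/2$. So a proportion at least $\theta/4$ of the $t\in\Phi_N$ satisfy
$$B(t)\ge2\theta\qquad\text{and}\qquad\int G_z(t)\,dz\ge\kappa\theta/4.$$
For small $\varepsilon$ and large $N$, Claim 1 shows that one of them satisfies $\sigma(\mathcal U[t])\ge\theta$. Fix this $t$.

Given $V$, let $f$ be the conditional expectation of $1_V$ on the pronilfactor. The enlarged constraint has measure at least
$$\int\operatorname{avg}_hw_z(t+h)\gamma_f(h)\,dz-O(\varepsilon).$$
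To see this, substitute $u=t+h$ in the definition of $\nu$ and approximate $f$ in $L^1$ by continuous functions. The resulting approximations to $\gamma_f$ converge uniformly, so they leave no error.

By (2.2), for each $d$,
$$\sum_{q=1}^rw_z(t+qd)\gamma_f(qd)\ge\kappa'\prod_{q=1}^rw_z(t+qd).$$
Averaging over $d$ gives $r^2\operatorname{avg}_hw_z(t+h)\gamma_f(h)\ge\kappa'G_z(t)$. The measure is therefore at least $\kappa'\kappa\theta/(4r^2)-O(\varepsilon)$. None of these constants depends on $\varepsilon$ or $V$, so a sufficiently small $\varepsilon$ finishes the proof. ∎

### 2.4. The forcing

Start with the main block alone. Choose a color $i$ such that, with positive $\sigma$-probability, the image of $x_n$ in $X$ has value $i$ at $0$. Let $\mathcal U_0$ be the constraint that expresses this event at index $n$ and has $U_l=Y$ at the other indices.

A pair $(F\cup E,\mathcal U')$ *extends* $(F,\mathcal U)$ if $F<E$ and $\mathcal U'$ arises from $\mathcal U^E$ by shrinking sets and adding side blocks. This relation is transitive.

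A *condition* is an extension $(F,\mathcal U)$ of $(\emptyset,\mathcal U_0)$ such that $\sigma(\mathcal U)>0$ and all sums of $n$ distinct elements of $F$ have color $i$. We call $F$ its *stem*. A finite set $E>F$ is *admissible* if all sums of $n$ distinct elements of $F\cup E$ have color $i$. Admissibility is $A$-decidable.

**Lemma 2.8.** *Every condition has an extension with a larger stem.*

*Proof.* Let $O$ be the set of $x\in X$ with $x(s)=i$ for every sum $s$ of $n-1$ distinct elements of $F$. Its preimage contains $U_1$, since the main block of $\mathcal U$ is contained in $\mathcal U_0^F$. Take $t>F$ from Lemma 2.7(a). Then $(F\cup\{t\},\mathcal U^{\{t\}})$ is a condition. ∎

**Lemma 2.9.** *For every condition $(F,\mathcal U)$ there are a rational $\eta\in(0,1)$ and integers $L,t$ with the following properties. Let $\mathcal E$ be a family of admissible sets, and let $\mathcal D=\{E-t:E\in\mathcal E\}$.*

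1. *If $\mathcal D$ is $(\eta,L)$-big, then some condition extending $(F,\mathcal U)$ has stem $F\cup E$ with $E\in\mathcal E$.*
2. *If $\mathcal D$ is $(\eta^2,L)$-small, then some condition extending $(F,\mathcal U)$ has no extension with such a stem.*

*Proof.* Take $\theta$ from Lemma 2.7(b) and a rational $\eta\in(0,1)$ with $\eta\le\theta/Q$. Let $L$ be $Q$ times the largest step bound. Take $t$ from Lemma 2.7(b) for $\eta^2$ and $L$.

(1) Let $W=\prod_lU_l[t]$. Form the tower of height $Q$ over $R$, and apply Lemma 2.3(1) to the copy of $W$ on its ground floor. We obtain $E\in\mathcal E$ such that every $p\in P_L(E-t)$ is divisible by $Q$ and $\bigcap_pR^{-p/Q}W$ has positive measure.

Let $(x_l)_l$ lie in this intersection, and let $l,m,y_1,\dots,y_b$ be as in the definition of $U_l^E$. Put $h=\sum_j(y_j-t)$. The number $p=mQh/(l+M)$ belongs to $P_L(E-t)$, so
$$T^{mh}x_l\in U_l[t]\subseteq T^{-mbt}U_{l+mb}.$$
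Thus $x_l\in U_l^E$ for every $l$, and $(F\cup E,\mathcal U^E)$ is a condition.

(2) Take $V$ from Lemma 2.3(2), and add the side block $(T^{lt}V)_{l\le4L}$. By the choice of $t$, this gives a condition. In any extension with stem $F\cup E$, the set at index $0$ of this block has positive measure and is contained in $\bigcap_{p\in P_L(E-t)}T^{-p}V$. Hence $E\notin\mathcal E$. ∎

*Proof of Theorem 2.1.* We build a descending sequence of conditions and let $G$ be the union of the stems. Lemma 2.8 makes $G$ infinite.

At a given condition, fix $\eta,L,t$ as in Lemma 2.9. For a $\Sigma^{0,A}_1$ statement about $G$, consider the admissible $E$ such that the initial segment $F\cup E$ witnesses it. Call the statement *big* if the sets $E-t$ form an $(\eta,L)$-big family, and *small* otherwise. Bigness is uniformly $A$-c.e. By Lemmas 2.9 and 2.3(3), we can force any big statement, and we can force any two small statements to fail together.

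Fix a functional $\Psi$. We meet three kinds of requirement.

*Cone avoidance.* There is an $x$ such that "$\Psi^{G\oplus A}(x)=1-C(x)$" is big or "$\Psi^{G\oplus A}(x)=C(x)$" is small, since otherwise $C\le_TA$. In either case we can force $\Psi^{G\oplus A}\ne C$.

*Hyperimmunity.* If "$\Psi^{G\oplus A}(x){\downarrow}$" is small for some $x$, force divergence. Otherwise $A$ finds, for each $x$, a finite big family of witnesses and a bound $h(x)$ on their outputs. The principal function of $B_j$ exceeds $h$ at some $x$. Extend the stem using the family for that $x$.

*PA avoidance.* Suppose $A$ is not of PA degree. If "$\Psi^{G\oplus A}(x)=\varphi_x(x)$" is big for some $x$ with $\varphi_x(x){\downarrow}$, force it. If for some $x$ the statements for the values $0$ and $1$ are both small, force both to fail. One of these cases holds, since otherwise searching for a big value below $2$ would $A$-compute a $\{0,1\}$-valued d.n.c. function. ∎

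**Corollary 2.10.** *There is an $\omega$-model of $\mathsf{RCA}_0+\mathsf{HT}^{=3}+\mathsf{HT}^{=4}+\mathsf{HT}^{=5}$ in which $\mathsf{ACA}_0$, $\mathsf{WKL}_0$ and $\mathsf{RT}^2_2$ fail.*

*Proof.* There is a computable linear order of type $\omega+\omega^*$ whose two parts are both hyperimmune (see [17]). Iterate Theorem 2.1 to build a Turing ideal that contains solutions to all its instances, omits $\emptyset'$ and all PA degrees, and keeps both parts hyperimmune. The order has no infinite monotone sequence in this ideal, so $\mathsf{RT}^2_2$ fails there. ∎

For $n=6$ the ratios (2.1) also coincide for the pairs $(1,2),(3,6)$ and for the pairs $(1,3),(2,6)$. The argument would need a doubling map and a tripling map that commute. The next section shows that this obstruction is real.

## 3. Sums of six or more elements

**Theorem 3.1.** *There is a standard $k$ such that for every standard $n\ge6$,*
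$$\mathsf{RCA}_0+\mathsf B\Sigma^0_2\vdash\mathsf{HT}^{=n}_k\to\mathsf{ACA}_0.$$

We divide the integers into levels, using the settling times of a c.e. set, and show that a solution has few elements in each level. Many elements in one level would contain either four that are 5-adically very close, or six that approach a point at distinct distances. We use one kind of weight against each configuration. The notation of Section 2 is no longer in force.

### 3.1. Tilings

Let $v$ be the 5-adic valuation, and fix $\iota\in\mathbb Z_5$ with $\iota^2=-1$. We work in the countable set
$$\Omega=\{r+r'\iota:r,r'\in\mathbb Z[1/6],\ r'\ne0\}\subseteq\mathbb Z_5.$$
All constructions in Sections 3.1 and 3.2 are primitive recursive. A *ball of depth $w$* is a residue class modulo $5^w$. A function on $\Omega$ is constant on a ball if it is constant on the points of $\Omega$ in that ball.

The *height* $h(r)$ of a reduced fraction $r=p/q$ is the least natural number $h$ with $|p|,|q|\le5^h$. Thus
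$$h(rr')\le h(r)+h(r'),\qquad h(r\pm r')\le h(r)+h(r')+1,\qquad v(r)\le h(r)\ \ (r\ne0).$$

For $e=(a,b)\in\mathbb Z^2$, write $\lambda^e=2^a3^b$ and $|e|=\max(|a|,|b|)$. Let $\Gamma$ be the group of maps $\gamma\xi=\lambda^e\xi+s$ with $s\in\mathbb Z[1/6]$. We call $e$ the *exponent* of $\gamma$. The group acts freely on $\Omega$ by isometries.

**Definition 3.2 (Tame function).** Let $\rho_C(\xi)=\max\{v(\xi-r):h(r)\le C\}$. A finite-valued function $g$ on $\Omega$ is *$C$-tame* if $g(\xi)=g(\xi')$ whenever $v(\xi-\xi')\ge C+\rho_C(\xi)$.

A function determined by finitely many values $g(\gamma\xi)$ of tame functions is tame, with a computable constant.

**Lemma 3.3.** *Given a finite symmetric $\Sigma\subseteq\Gamma$, one can compute a tame map $\kappa:\Omega\to216$ and a finite $\Delta\subseteq\Gamma$ with the following property. If $\xi_0,\dots,\xi_j$ have the same $\kappa$-value and $\xi_{i+1}\in\Sigma\xi_i$ for all $i<j$, then $\xi_j\in\Delta\xi_0$.*

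*Proof.* Let $K\ge1$ bound the exponents in $\Sigma$, and put $P=6^{3K}$ and $N=4P$. We shall choose an integer $m$ and a rational $\theta\in[0,1/4)$ later.

*Labels.* Let $x(\eta)=(\eta\bmod5^m)/5^m\in\mathbb R/\mathbb Z$. This map is additive. Cut the circle into half-open arcs at the points of $\theta+\mathbb Z/N$. Let $[\eta]$ be the integer congruent to $\eta$ modulo $5^m$ with $[\eta]/5^m\in[\theta-\frac12,\theta+\frac12)$. Let $\operatorname{lead}(\eta)$ be the unit part of $\eta-[\eta]$, reduced modulo $5^P$.

The *label* of $\eta$ consists of the arc containing $x(\eta)$ and the values $\operatorname{lead}(w\eta)$ for $0<|w|\le P$. Labels are tame, and their number is bounded in terms of $K$ alone.

If $0<|e|\le3K$, then $\eta$ and $\lambda^e\eta$ have different labels. Indeed, write them as $q\zeta$ and $p\zeta$, with distinct $p,q\in[1,P]$. If their arcs agree, then $w=p-q$ satisfies $|[w\zeta]|<5^m/N$. Hence $[pw\zeta]=p[w\zeta]$ and $[qw\zeta]=q[w\zeta]$. The corresponding leads are $p\operatorname{lead}(w\zeta)$ and $q\operatorname{lead}(w\zeta)$, which differ.

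*Markers.* Identify each orbit $\{\lambda^e\eta\}$ with $\mathbb Z^2$. Go through the labels in order, and declare a point a *marker* if no earlier marker lies within distance $K$. Markers are more than $K$ apart, and every point is within $K$ of one.

A square of radius $3K$ contains at most $36$ markers. A second greedy pass therefore gives each marker one of $36$ types, so that distinct markers within distance $3K$ have distinct types. Let $g(\eta)$ be the lexicographically least $e$ with $|e|\le K$ such that $\lambda^e\eta$ is a marker, and give $\eta$ the type of that marker. Then
$$\text{if $|e|\le K$ and $\eta,\lambda^e\eta$ have the same type, then }e+g(\lambda^e\eta)=g(\eta).\tag{3.1}$$
Both $g(\eta)$ and the type of $\eta$ are determined by the labels of the $\lambda^e\eta$ with $|e|\le K'$, for some $K'\ge K$ depending only on $K$.

*Translations.* Choose a power $\Lambda$ of $6$ such that $\Lambda\lambda^e$ and $\Lambda\lambda^es$ are integers whenever $|e|\le K'$ and $s$ is the translation part of an element of $\Sigma$. Let $U$ be an integer bounding $P$ times the absolute values of all these integers. Put $\varepsilon=1/(4U^2N)$, and choose $m$ with $U<\varepsilon5^m$.

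Call $\xi$ *$\theta$-safe* if $x(u\xi)$ is at distance at least $\varepsilon$ from all cuts, for every integer $0<|u|\le U$. Every $\xi$ is safe for $\theta=0$ or for $\theta=1/(2NU)$. Otherwise there would be such integers $u_0,u_1$ with
$$\|Nu_0x(\xi)\|<N\varepsilon,\qquad\|Nu_1x(\xi)-1/(2U)\|<N\varepsilon,$$
where $\|\cdot\|$ is the distance to $\mathbb Z$. These give $\|u_0/(2U)\|<2UN\varepsilon=1/(2U)$, which is false.

Let $\kappa(\xi)$ record three things:

- the first of the two values of $\theta$ for which $\xi$ is safe;
- the type of $\Lambda\xi$ for this $\theta$;
- the third of the circle containing $x(\xi^*)$, where $\xi^*=\lambda^{g(\Lambda\xi)}\Lambda\xi$.

This map is tame and has at most $2\cdot36\cdot3=216$ values.

Suppose $\xi'=\lambda^e\xi+s\in\Sigma\xi$ and $\kappa(\xi')=\kappa(\xi)$. By safety, adding an integer of size at most $U$ to a relevant multiple of $\xi'$ changes neither its arc nor its lead. So $\Lambda\xi'$ and $\lambda^e\Lambda\xi$ have the same type and the same value of $g$. By (3.1), $\xi'^*-\xi^*$ is an integer of size at most $U$.

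Along a path as in the statement, the points $x(\xi_i^*)$ thus move by small steps within one third of the circle. Hence $\xi_j^*-\xi_0^*$ is an integer of size less than $5^m$. Since $|g|\le K$, this leaves finitely many possibilities for the element of $\Gamma$ taking $\xi_0$ to $\xi_j$. ∎

Let $J=\{1,2,3,4,6\}$. Given integers $R_1,R_2,\dots$, we define for each $d<216$ equivalence relations $E^d_0\subseteq E^d_1\subseteq\cdots$ on $\Omega$. Any two $E_i^d$-equivalent points will differ by an element of a finite symmetric set $\Delta_i\subseteq\Gamma$.

Let $E_0^d$ be equality. At level $i\ge1$, let $G_i$ consist of the maps $\xi\mapsto l\xi+w$ with $l\in J$ and $w$ an integer in $[0,R_i]$. Apply Lemma 3.3 to $G_i^{-1}\Delta_{i-1}G_i$, obtaining $\kappa_i$ and $\Delta$. Let $E_i^d$ be generated by $E_{i-1}^d$ and the pairs
$$(\xi,\gamma\xi)\qquad\text{with }\kappa_i(\xi)=d,\ \gamma\in G_i.$$
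In a chain of equivalences, consecutive centers $\xi$ differ by an element of $G_i^{-1}\Delta_{i-1}G_i$. So we can take $\Delta_i$ to be the symmetrization of $\Delta_{i-1}G_i\Delta G_i^{-1}\Delta_{i-1}$. By induction, the function $\xi\mapsto\{\gamma:\gamma\xi\mathrel{E_i^d}\xi\}$ is tame.

The *frame* $(a_i^d(\xi),b_i^d(\xi))\in\{0,1\}^2$ is the lexicographically least exponent of such a $\gamma$, reduced modulo $2$. Its one relevant property is the following.

> **(F)** If $\xi\mathrel{E_i^d}\gamma\xi$, then at every level $i'\ge i$ the frames of $\xi$ and $\gamma\xi$ differ by the exponent of $\gamma$, modulo $2$.

Compute $C_i\ge R_i$ such that the function listing all frames of levels at most $i$ at $\xi$, $2\xi$ and $3\xi$ is $C_i$-tame. Put
$$A_i=2^{i+12}C_i,\qquad M_i=5A_i.$$
These numbers depend only on $R_1,\dots,R_i$. A sequence is *admissible* if $R_1=10$ and $R_{i+1}\ge M_i$ for all $i$.

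### 3.2. Weights

Fix an admissible sequence. The *tile weights* are
$$f_i^d=2a_i^d(b_i^d+b_{i+1}^d)\bmod4\qquad(d<216).$$

For $\xi\ne0$, let $\chi(\xi)=\pm1$ be the Legendre symbol of its first non-zero 5-adic digit. Thus $\chi(2\xi)=-\chi(\xi)$. Put $\phi_i(r)=\max(0,\min(1,2-h(r)/A_i))$. For $\epsilon=\pm1$ and $e\in\{1,2\}$, the *height weights* are
$$g_i^{\epsilon,e}(\xi)=\sum_{\substack{r\in\mathbb Q,\ \chi(\xi-r)=\epsilon\\ M_i\le v(\xi-r)<M_{i+1}}}\phi_i(r)^e.$$

A ball of depth $M_i$ contains at most one rational of height at most $2A_i$, so this sum has at most one non-zero term. It depends only on $\xi$ modulo $5^{M_{i+1}}$. Matching $r$ with $r+w$ and with $2r$, we obtain, for every integer $w$,
$$|g_i^{\epsilon,e}(\xi+w)-g_i^{\epsilon,e}(\xi)|\le\frac{4(h(w)+1)}{A_i},\qquad|g_i^{-\epsilon,e}(2\xi)-g_i^{\epsilon,e}(\xi)|\le\frac4{A_i}.\tag{3.2}$$

We now have $220$ families of weights, each indexed by the level.

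**Definition 3.4 (Settled ball).** A ball $B$ is *settled at level $i$* for a family $(f_j)$ if the following hold for all $l\in J$ and all integers $w\in[0,R_i]$.

1. Each $f_j$ with $j<i$ is constant on $lB+w$.
2. For every admissible continuation of $R_1,\dots,R_i$ and every $\xi\in lB\cap\Omega$, we have $\sum_{j\ge i}|f_j(\xi+w)-f_j(\xi)|\le0.001$.

By (3.2), every ball of depth at least $M_i$ is settled at level $i$ for the height weights.

Call $B$ *$d$-centered at level $i$* if $\kappa_i=d$ on $B$ and the $d$-frames of levels at most $i$ are constant on each of the balls $lB+w$ above. By (F), such a ball is settled at level $i$ for $(f_j^d)$. Being centered passes to sub-balls.

### 3.3. The coloring

We reason in $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$. Let $p:\mathbb N\to\mathbb N$ be injective. We must show that its range exists.

For each stage $\tau$, define an admissible sequence by
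$$R_{i+1}=4\max\big(\{M_i\}\cup\{s\le\tau:p(s)<M_i\}\big).\tag{3.3}$$
A finite sequence is *true* if it satisfies (3.3) without the restriction $s\le\tau$. By strong $\Sigma^0_1$ bounding, every true sequence has a true one-term extension, and true sequences have arbitrarily large terms. Each true sequence agrees with the sequence of stage $\tau$ for all large $\tau$.

The color of an integer $z\geq1$ lists the numbers
$$\Big\lfloor1000\sum_{i=1}^\tau f_i(z+5^\tau\iota)\Big\rfloor\bmod4000,$$
for each of the $220$ families $(f_i)$ and each of the two stages $\tau=\lfloor\log_2z\rfloor$ and $\tau=\lfloor\log_23z\rfloor$. The weights are computed from the sequence of stage $\tau$. Color $0$ arbitrarily. This uses a fixed standard number of colors.

Take an infinite $n$-sum homogeneous set. Set aside its first $n$ elements, and let $H$ be the rest. For $l\in J$, let $s_l$ be a sum of $n-l$ of the elements set aside. A ball is *heavy* if it contains infinitely many elements of $H$. By $\mathsf B\Sigma^0_2$, a heavy ball has heavy sub-balls of every greater depth.

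From now on, levels refer to true sequences. Fix $i_0$ with $R_{i_0}\ge\max_ls_l$, and put
$$Y_k(B)=\{y\in H\cap B:4y\le R_{k+1}\}.$$

The next lemma is our only use of homogeneity.

**Lemma 3.5.** *Let $i_0\le i\le k$. Let $B'\subseteq B$ be heavy balls, with $B$ settled at level $i$ and $B'$ settled at level $k+1$ for a family $(f_j)$. Let $\alpha\in B'\cap\Omega$, and let $y_1,\dots,y_4\in Y_k(B)$ be distinct. For $j\le l$ in $J$ with $j\le4$ and $l-j\le4$, put*
$$\xi_{jl}=j\alpha+y_1+\dots+y_{l-j}.$$
*Let $F=f_i+\dots+f_k$. Then there are numbers $P_j$ and $Q_l$ such that each $F(\xi_{jl})$ is within $0.003$ of $P_j+Q_l$ modulo $4$.*

*Proof.* Choose distinct $z_2,z_3,z_4\in H\cap B'$ above $R_{k+1}$, and then a much larger $z_1\in H\cap B'$. The numbers
$$(z_1+\dots+z_j)+(y_1+\dots+y_{l-j})+s_l$$
are sums of $n$ distinct elements of the solution, so they have the same color.

If $z_1$ is large enough, one of the two stage functions takes the same value $\tau$ on all of them. We may also assume that $\tau$ exceeds $k$ and the depth of $B'$, and that the sequence of stage $\tau$ is true through level $k+1$. Put $u_j=z_1+\dots+z_j+5^\tau\iota\in jB'$.

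Split the sum defining the color into three ranges.

- The levels below $i$ contribute a number depending only on $l$, because the argument lies in $lB+s_l$.
- At all levels from $i$ on, we may remove $s_l$ with total error at most $0.001$. The levels $i,\dots,k$ then contribute $F(\xi_{jl})$, because $u_j$ and $j\alpha$ both lie in $jB'$.
- At the levels above $k$, we may also remove $y_1+\dots+y_{l-j}$ with total error at most $0.001$. What remains depends only on $j$.

The color determines the whole sum modulo $4$ to within $0.001$. ∎

**Lemma 3.6.** *Let $k\ge i_0$. Let $B'\subseteq B$ be heavy balls of depths at least $M_{k+1}$ and $M_{i_0}$ respectively, and let $\alpha\in B'\cap\Omega$. Let $b\in\{1,2\}$ and $h(r_0)\le C_k$. As $y$ ranges over $Y_k(B)$, the valuation $v(\alpha+by-r_0)$ takes at most five values greater than or equal to $M_k$.*

*Proof.* Suppose it takes six. Put $\beta=(r_0-\alpha)/b$, so that the valuation in question is $v(y-\beta)$. Let
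$$\eta_{12}=\alpha+\beta,\qquad\eta_{13}=\alpha+2\beta,\qquad\eta_{23}=2\alpha+\beta.$$
One of the first two equals $r_0$. For each of these three pairs $jl$, there is at most one rational $r_{jl}$ of height at most $2A_k$ with $v(\eta_{jl}-r_{jl})\ge M_k$.

Order six witnesses by increasing $v(y-\beta)$. At most two of the numbers $v(\eta_{jl}-r_{jl})$ are finite. So we can select four consecutive witnesses $y_1,\dots,y_4$ such that $v_1=v(y_1-\beta)$ differs from all of them. Since $v_1=v(y_1-y_2)$, we have $M_k\le v_1<M_{k+1}$. Put
$$\epsilon=\chi(y_1-\beta),\qquad q_{jl}=\max\{\phi_k(r):v(\eta_{jl}-r)>v_1\}.$$

**Claim.** *Let $F^{\pm}=\sum_{i=i_0}^kg_i^{\pm\epsilon,e}$. For each of the three pairs, $F^+(\xi_{jl})-F^-(\xi_{2j,2l})$ is within $0.001$ of $q_{jl}^e$.*

We have $\xi_{2j,2l}\equiv2\xi_{jl}$ modulo $5^{M_k}$. So (3.2) shows that each level $i<k$ contributes at most $4/A_i$ in absolute value.

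At level $k$, only $r_{jl}$ can contribute at $\xi_{jl}$, and only $2r_{jl}$ at $\xi_{2j,2l}$. If $r_{jl}$ does not exist, both weights and $q_{jl}$ vanish. Otherwise, note that $\xi_{jl}-\eta_{jl}$ and $\xi_{2j,2l}-2\eta_{jl}$ both have valuation $v_1$ and the leading digit of $y_1-\beta$.

- If $v(\eta_{jl}-r_{jl})<v_1$, then $\xi_{jl}-r_{jl}$ and $\xi_{2j,2l}-2r_{jl}$ have the same valuation and opposite values of $\chi$. The two weights differ by at most $2/A_k$, and $q_{jl}=0$.
- If $v(\eta_{jl}-r_{jl})>v_1$, then both have valuation $v_1$ and $\chi$-value $\epsilon$. The first weight is $q_{jl}^e$ and the second is $0$.

This proves the claim.

By Lemma 3.5, both of
$$F^+(\xi_{12})+F^+(\xi_{23})-F^+(\xi_{13})-F^+(\xi_{22}),$$
$$F^-(\xi_{24})+F^-(\xi_{46})-F^-(\xi_{26})-F^-(\xi_{44})$$
are within $0.012$ of $0$ modulo $4$. Since $\xi_{44}=2\xi_{22}$, their last terms differ by at most $0.001$, by (3.2). Subtract them and apply the claim. The resulting expression in the $q_{jl}$ lies in $[-1,2]$, so
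$$|q_{12}^e+q_{23}^e-q_{13}^e|\le0.03\qquad(e=1,2).\tag{3.4}$$

Now $\eta_{13}+\eta_{23}=3\eta_{12}$. The point that equals $r_0$ has $q$-value $1$. The other two are related by a rational affine isometry that changes heights by at most $C_k+2$, so their $q$-values differ by at most $0.001$.

If $\eta_{12}=r_0$, this contradicts (3.4) for $e=1$. If $\eta_{13}=r_0$, the case $e=1$ gives $q_{12},q_{23}\le0.52$, which contradicts the case $e=2$. ∎

**Lemma 3.7.** *Let $B'\subseteq B$ be as in Lemma 3.6. Suppose that for some $d$, the ball $B$ is $d$-centered at a level $i\in[i_0,k]$ and $B'$ is $d$-centered at level $k+1$. Then $|Y_k(B)|<5^{2M_k}$.*

*Proof.* Suppose otherwise. Fix $\alpha\in B'\cap\Omega$, and write $\rho=\rho_{C_k}$. Pass to a largest subset of $Y_k(B)$ lying in one class modulo $5^{M_k}$.

For each $b\in\{1,2\}$, there are two possibilities on this subset. Either $\rho(\alpha+by)<M_k$ throughout, or $\rho(\alpha+by)=v(\alpha+by-r_b)\ge M_k$ throughout, for a single rational $r_b$ of height at most $C_k$. In the second case Lemma 3.6 lets us make this valuation constant, at the cost of a factor $5$.

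We obtain a set of at least $5^{M_k-2}$ elements and a number $w$ such that the elements are congruent modulo $5^w$ and satisfy $\rho(\alpha+y),\rho(\alpha+2y)\le w$. Choose four of them, $y=y_1,y_2,y_3,y_4$, that are congruent modulo $5^{w+C_k}$.

Drop the superscript $d$, and let $F=f_i+\dots+f_k$. Put $\xi=\alpha+y$ and $\zeta=\alpha+2y$. The points $\xi_{12},\xi_{36},\xi_{13},\xi_{26}$ have the same frames as $\xi,3\xi,\zeta,2\zeta$ respectively. At levels up to $k$ this holds by tameness. At level $k+1$ it holds by (F), since all these points lie in $G_{k+1}\alpha$.

The values of $F$ are even integers. So Lemma 3.5, applied to the pairs $12,26,33$ and $36,13,22$, gives the exact congruence
$$[F(\xi)-F(3\xi)]+[F(2\zeta)-F(\zeta)]+[F(3\alpha)-F(2\alpha)]\equiv0\pmod4.\tag{3.5}$$

The points $\alpha$, $\xi/2$ and $\zeta/3$ lie in $B$, where $\kappa_i=d$. Hence $E_i^d$ relates $\xi$ to $3\xi$, $\zeta$ to $2\zeta$, and $\alpha$ to $2\alpha$ and $3\alpha$.

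On these pairs, tripling flips every $b_j$ with $j\geq i$ and fixes every $a_j$, so it does not change $F$ modulo $4$. Doubling flips every $a_j$ and fixes every $b_j$, so modulo $4$ it adds to $F$ the telescoping sum
$$2\sum_{j=i}^k(b_j+b_{j+1})\equiv2(b_i+b_{k+1}).$$
Thus (3.5) says that
$$b_i(\zeta)+b_{k+1}(\zeta)+b_i(\alpha)+b_{k+1}(\alpha)\equiv0\pmod2.$$

But $b_{k+1}(\zeta)=b_{k+1}(\alpha)$ by (F). Also $b_i(\zeta)\equiv b_i(\zeta/3)+1=b_i(\alpha)+1$, by (F) and because $b_i$ is constant on $B$. This is a contradiction. ∎

*Proof of Theorem 3.1.* We give an $H$-computable procedure that, from a sufficiently long true sequence $R_1,\dots,R_k$, finds a number $y$ with $4y>R_{k+1}$. There are two cases.

*Case 1: there is a rational $r\in\mathbb Z_5$ such that every ball around $r$ is heavy.* Take $k\ge i_0$ with $h(2r)\le C_k$. Search for six elements of $H\setminus\{r\}$ whose valuations $v(y-r)$ are distinct and at least $M_k$.

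The largest of them satisfies $4y>R_{k+1}$. Otherwise choose $\alpha\in\Omega$ such that $v(\alpha-r)$ exceeds $M_{k+1}$ and all six valuations. Then Lemma 3.6 fails for $b=1$, $r_0=2r$ and the balls around $r$ of depths $M_{k+1}$ and $M_{i_0}$.

*Case 2: every rational in $\mathbb Z_5$ lies in a ball that is not heavy.* By $\mathsf B\Sigma^0_2$, for each $C$ there is a $w$ such that no heavy ball of depth $w$ contains a rational of height at most $C$. Every $C$-tame function is then constant on every heavy ball of depth $w+C$. So, for each level, every heavy ball has arbitrarily deep heavy sub-balls that are $d$-centered at that level for some $d$.

Say that $d$ is *active* on a ball if the ball is $d$-centered at some level $i\ge i_0$. Among the heavy balls of depth at least $M_{i_0}$, choose $B$ with a maximal set of active values. There are only $216$ values, so this needs no induction. Let $k$ exceed a witnessing level for each active $d$.

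Choose a heavy $B'\subseteq B$ of depth at least $M_{k+1}$ that is $d$-centered at level $k+1$ for some $d$. By maximality, $d$ is already active on $B$. Lemma 3.7 shows that the $5^{2M_k}$-th element $y$ of $H\cap B$ satisfies $4y>R_{k+1}$.

In either case the search terminates on every admissible input. On a sufficiently long true sequence, its result $y$ bounds every $s$ with $p(s)<M_k$. So (3.3) with $\tau=y$ gives the next true term.

Iterate this procedure from a sufficiently long true sequence. By $\Pi^0_1$ induction, every sequence obtained is true. Since $M_k\ge k$, the range of $p$ exists by $\Delta^0_1$ comprehension. ∎

**Corollary 3.8.** *There is a computable finite coloring of $\mathbb N$ such that, for every $n\ge6$, every infinite $n$-sum homogeneous set computes $\emptyset'$.*

*Proof.* Apply the construction to a computable enumeration of $\emptyset'$. The coloring does not depend on $n$. ∎

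**Corollary 3.9.** *For every standard $n\ge6$, $\mathsf{RCA}_0\vdash\mathsf{HT}^{=n}\leftrightarrow\mathsf{ACA}_0$.*

*Proof.* A solution to $\mathsf{HT}^{=n}$ exhibits an infinite color class. So $\mathsf{HT}^{=n}$ implies the infinite pigeonhole principle, and hence $\mathsf B\Sigma^0_2$ by Hirst [10]. Theorem 3.1 now gives $\mathsf{ACA}_0$. Conversely, $\mathsf{ACA}_0$ proves Ramsey's theorem for $n$-tuples with any number of colors. ∎

Corollaries 2.10 and 3.9 prove Theorem 1.2. Our coloring uses a large number of colors, and the following remains open.

**Question 3.10.** Does $\mathsf{HT}^{=6}_2$ imply $\mathsf{ACA}_0$ over $\mathsf{RCA}_0$?

## References

1. V. Bergelson, B. Host and B. Kra. Multiple recurrence and nilsequences. *Invent. Math.* 160, 2005.
2. A. Blass, J. Hirst and S. Simpson. Logical analysis of some theorems of combinatorics and topological dynamics. *Contemp. Math.* 65, 1987.
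3. L. Carlucci, L. Kołodziejczyk, F. Lepore and K. Zdanowski. New bounds on the strength of some restrictions of Hindman's Theorem. arXiv:1701.06095.
4. C. Conley, S. Jackson, A. Marks, B. Seward and R. Tucker-Drob. Borel asymptotic dimension and hyperfinite equivalence relations. *Duke Math. J.* 172, 2023.
5. B. Csima, D. Dzhafarov, D. Hirschfeldt, C. Jockusch, R. Solomon and L. Westrick. The reverse mathematics of Hindman's Theorem for sums of exactly two elements. arXiv:1804.09809.
6. D. Dzhafarov, C. Jockusch, R. Solomon and L. Westrick. Effectiveness of Hindman's theorem for bounded sums. arXiv:1603.08249.
7. T. Eisner and P. Zorin-Kranich. Uniformity in the Wiener–Wintner theorem for nilsequences. *Discrete Contin. Dyn. Syst.* 33, 2013.
8. F. Hernández. Infinite linear patterns in sets of positive density. arXiv:2505.15458.
9. F. Hernández, I. Kousek and T. Radić. On density analogs of Hindman's finite sums theorem. arXiv:2510.18788.
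10. J. Hirst. *Combinatorics in subsystems of second order arithmetic.* PhD thesis, Pennsylvania State University, 1987.
11. B. Host and B. Kra. Uniformity seminorms on $\ell^\infty$ and applications. *J. Anal. Math.* 108, 2009.
12. B. Host and B. Kra. *Nilpotent Structures in Ergodic Theory.* American Mathematical Society, 2018.
13. M. Khan and J. Miller. Forcing with bushy trees. *Bull. Symb. Log.* 23, 2017.
14. B. Kra, J. Moreira, F. Richter and D. Robertson. The density finite sums theorem. *Invent. Math.* 243; arXiv:2504.06424.
15. A. Leibman. Pointwise convergence of ergodic averages for polynomial actions of $\mathbb Z^d$ by translations on a nilmanifold. *Ergodic Theory Dynam. Systems* 25, 2005.
16. L. Patey. Somewhere over the rainbow Ramsey theorem for pairs. arXiv:1501.07424.
17. L. Patey. Iterative forcing and hyperimmunity in reverse mathematics. *Computability* 6, 2017.
18. D. Seetapun and T. Slaman. On the strength of Ramsey's theorem. *Notre Dame J. Formal Logic* 36, 1995.
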